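\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\bk}{\bar{k}}
\newcommand{\mi}{\mu_{\infty}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Zero-cycles, symbols and Jannsen's conjecture]{Zero-cycles for an arbitrary connected algebraic group, Galois symbols, and Jannsen's conjecture}
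\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harpaz and Wittenberg proved that the Brauer--Manin obstruction governs zero-cycles on homogeneous spaces of connected linear groups. We show that the corresponding Hasse principle for arbitrary connected groups implies a local--global principle for Galois symbols on every pair of abelian varieties, analogous to the theorems of Tate and Moore on $K_2$. A projective variant of the construction shows that the conjecture of Colliot-Th\'el\`ene, Kato and Saito, together with the Bloch--Beilinson conjecture on the Albanese kernel, implies Jannsen's local--global conjecture for the second cohomology of every smooth projective variety. The constructions are unconditional. None of these conjectures is proved here.

\medskip
\noindent Keywords: algebraic group, zero-cycle, Brauer group, Hasse principle.
\end{abstract}

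\tableofcontents

\section{Introduction}

Fix a number field $k$, with set of places $\Omega_k$. An \emph{adelic zero-cycle} on a smooth proper $k$-variety $X$ is a family $(z_v)_{v\in\Omega_k}$, where $z_v$ is a zero-cycle on $X_{k_v}$. It is \emph{orthogonal to $\Br(X)$} if
$$\sum_{v\in\Omega_k}\inv_v\, b(z_v)=0\qquad\text{for all } b\in \Br(X).$$
Global zero-cycles have this property. The conjectures of Colliot-Th\'el\`ene--Sansuc, Kato--Saito and Colliot-Th\'el\`ene (\cite{CTS81,KS86,CT95}; see \cite[\S 1.1]{Wi}) predict the following two converse statements.

\smallskip
$(E_1)$ If an adelic zero-cycle of degree $1$ is orthogonal to $\Br(X)$, then $X$ has a zero-cycle of degree $1$.

$(E)$ If $(z_v)$ is orthogonal to $\Br(X)$, then for every $n\geq 1$ and every finite set $S$ of finite places, there is a zero-cycle $z$ on $X$ with $z-z_v\in n\CH_0(X_{k_v})$ for $v\in S$.

\smallskip
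For a homogeneous space, these statements refer to a smooth compactification. When the group is connected and linear, both are theorems of Harpaz and Wittenberg \cite{HW20}, and Linh and Wang \cite{LW} have shown that algebraic Brauer classes suffice for $(E_1)$. When the abelian quotient of the group is an elliptic curve with finite Tate--Shafarevich group, both follow by combining \cite{HW20} with the fibration theorem of \cite{HW16}.

For rational points, a general abelian quotient brings no new transcendental phenomenon. Creutz \cite{Cr} proved that transcendental Brauer classes are superfluous on torsors under abelian varieties. Cao \cite{Cao} extended this to torsors under all connected groups, by showing that invariant classes and compatible covers determine the \'etale Brauer--Manin set of any smooth variety with a connected group action. One may therefore expect $(E_1)$ for arbitrary connected groups to be a formal consequence of the linear case and of the finiteness of Tate--Shafarevich groups.

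We do not prove $(E_1)$ for these groups. We prove that it contains a transcendental statement about all abelian varieties (Theorem \ref{Thm1}). The same method shows that $(E)$ is tied to a rigidity property of Galois representations (Theorem \ref{Thm2}).

\bigskip

Here are the statements. Let $A$ and $B$ be abelian varieties over $k$, with full Tate modules $TA$ and $TB$. Put
$$T:=TA\otimes_{\hat\BZ}TB,\qquad W:=\Hom(T,\mi).$$
For a field $K\supset k$, write $\delta$ for the Kummer maps $A(K)\to H^1(K,TA)$ and $B(K)\to H^1(K,TB)$.

\begin{defi}
The \emph{symbol} of $P\in A(K)$ and $Q\in B(K)$ is $(P,Q):=\delta P\cup\delta Q\in H^2(K,T)$. The \emph{group of symbols} $\Sigma(K)\subset H^2(K,T)$ is generated by the classes $\Cor_{L/K}(P,Q)$, for $L/K$ finite, $P\in A(L)$ and $Q\in B(L)$.
\end{defi}

Thus $\Sigma(K)$ is the image of Somekawa's group $K(K;A,B)$ \cite{So}. If $A$ and $B$ are the Jacobians of two pointed curves, that group is the Albanese kernel of the product of the curves \cite{RS}.

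\begin{thm}\label{Thm1}
Assume that, over every finite extension of $k$ and for every $r$, statement $(E_1)$ holds for the homogeneous spaces of $(A\times B)^3\times \SL_r$ whose geometric stabilizers are finite and nilpotent of class at most $2$.

Let $\sigma\in H^2(k,T)$ satisfy $\sigma_v\in\Sigma(k_v)$ for all $v\in\Omega_k$. Then $\sigma\in\Sigma(k)+nH^2(k,T)$ for every $n\geq 1$.
\end{thm}

\begin{cor}\label{Cor1}
Keep the assumption of Theorem \ref{Thm1}. Let $(\sigma_v)\in\prod_v\Sigma(k_v)$ satisfy $\sum_v\inv_v\,w_*\sigma_v=0$ for all $w\in H^0(k,W)$. Then, for every $n\geq1$, some element of $\Sigma(k)$ agrees with $\sigma_v$ in $H^2(k_v,T/n)$ at every place $v$.
\end{cor}

With $\mathbb{G}_m$ in place of $A$ and $B$, these conclusions are theorems of Tate and Moore \cite{Ta}. With one factor $\mathbb{G}_m$, they belong to the class field theory of curves \cite{KS86,So}. For two Jacobians, the conclusion of Corollary \ref{Cor1} is the cohomological form of $(E)$ for the Albanese kernel of a product of two curves. It is open in general; see \cite{Ga} for elliptic curves.

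For a smooth projective variety $Z$ over $k$, Bloch and Beilinson \cite{Bl,Be} conjecture that the Albanese map is injective on the degree $0$ part of $\CH_0(Z_{\bk})$.

\begin{thm}\label{Thm2}
Assume that $(E)$ holds for smooth projective threefolds over number fields. Let $Z$ be a smooth projective geometrically integral $k$-variety which satisfies the Bloch--Beilinson conjecture. Then, for every prime $\ell$, the map
$$H^1\bigl(k,H^2(Z_{\bk},\BQ_\ell(1))\bigr)\longrightarrow\prod_{v\in\Omega_k}H^1\bigl(k_v,H^2(Z_{\bk},\BQ_\ell(1))\bigr)$$
is injective.
\end{thm}

By Poitou--Tate duality, the conclusion says that $H^2(\mathcal{O}_{k,S},V)\to\bigoplus_{v\in S}H^2(k_v,V)$ is injective for all large $S$, where $V$ is the dual of $H^2(Z_{\bk},\BQ_\ell)$. This is a case of the injectivity proposed by Jannsen \cite{Ja}. The closest precedents that we know concern higher $K$-groups: Tate's work on $K_2$, and Raskind's comparison of Jannsen's conjecture with the torsion of the norm kernel in $SK_1$ of a curve \cite{Ra}. Applying Theorem \ref{Thm2} to the product of $A$ with the dual $B^t$ gives:

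\begin{cor}\label{Cor2}
Assume $(E)$ for threefolds and the Bloch--Beilinson conjecture for $A\times B^t$. Then an extension of $V_\ell A$ by $V_\ell B$ which splits over every $k_v$ splits over $k$.
\end{cor}

Both proofs use a gerbe whose points are the points at which a given degree $2$ class takes a given value modulo $n$. The main task is to show that the Brauer group of the gerbe imposes no new condition. For abelian varieties the gerbe is realized by a homogeneous space. Its stabilizer is of the Heisenberg type used by Borovoi and Kunyavski\u{\i} \cite{BK}, and we adapt the realization of finite gerbes in \cite{DLA,PS}. For general varieties we replace the gerbe by a complete intersection, following Godeaux and Serre.

\bigskip

Section 2 collects three lemmas on symbols. Section 3 computes the second cohomology of a Heisenberg extension, and Section 4 constructs the homogeneous spaces. Section 5 treats gerbes over an arbitrary variety. The results above are proved in Section 6.

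\bigskip

\textbf{Conventions and notation.}

For a field $K$ of characteristic $0$, let $\Gamma_K:=\Gal(\bar K/K)$. Cohomology of schemes and stacks is \'etale. Cohomology of profinite groups is continuous, and so are all homomorphisms between topological groups. The sheaf of all roots of unity is $\mi$. For a smooth variety $X$, the map $H^2(X,\mi)\to\Br(X)$ is surjective. For a finite Galois module $M$, put $M^D:=\Hom(M,\mi)$.

If $X$ is a dense open subset of a smooth variety $X^c$, every zero-cycle on $X^c$ is rationally equivalent to one supported on $X$. Hence $X$ has a zero-cycle of degree $1$ as soon as a smooth compactification does.

\section{Preliminaries on symbols}

Here $k$ is a number field, and $A,B,T,W$ are as in the introduction.

\begin{lem}\label{lemquad}
Let $Y$ be an abelian variety over $k$ and $\beta\in H^2(Y,\mi)$. There is a $\Gamma_k$-equivariant homomorphism $\lambda_\beta:TY\otimes TY\to\mi$ such that
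$$\beta(y+y')-\beta(y)-\beta(y')+\beta(0)=\lambda_{\beta,*}(\delta y\cup\delta y')\in\Br(K)$$
for every field $K\supset k$ and all $y,y'\in Y(K)$.
\end{lem}

\begin{proof}
Lift $\beta$ to $H^2(Y,\mu_m)$. The left side is the value at $(y,y')$ of a class on $Y\times Y$ which vanishes on both axes. The origin splits $R\Gamma(Y_{\bk},\BZ/m)$ as $\BZ/m\oplus C$, where $C$ has free cohomology groups, in degrees $\geq1$. By the K\"unneth formula (cf.\ \cite{SZ}), the classes which vanish on both axes form the group
$$H^2(k,C\otimes^L C\otimes\mu_m)=\Hom_{\Gamma_k}(TY\otimes TY,\mu_m).$$
The class attached to a homomorphism $\lambda$ is the image under $\lambda$ of the cup product of the two torsors given by multiplication by $m$.
\end{proof}

Fix $n\geq1$. Let $\epsilon\in\hat\BZ$ be the idempotent which cuts out $\prod_{\ell\mid n}\BZ_\ell$. Let $S$ be a finite set of places containing the archimedean places, those dividing $n$, and those of bad reduction for $A\times B$.

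\begin{lem}\label{lemPT}
(1) For $K/k_v$ finite, the class $\epsilon(P,Q)\in H^2(K,T)$ is again a symbol. It vanishes if $v\notin S$.

(2) Let $(\tau_v)\in\bigoplus_{v\in S}H^2(k_v,\epsilon T)$ satisfy $\sum_{v\in S}\inv_v\,w_*\tau_v=0$ for all $w\in H^0(k,\epsilon W)$. Then there is a class $\tau\in H^2(k,\epsilon T)$ whose localization is $\tau_v$ for $v\in S$ and $0$ for $v\notin S$.
\end{lem}

\begin{proof}
(1) As $A(K)$ is compact, $\delta A(K)$ is a closed subgroup of the profinite group $H^1(K,TA)$. It is therefore stable under $\epsilon$. If $v\notin S$, the classes $\epsilon\,\delta P$ and $\epsilon\,\delta Q$ are unramified. Their product vanishes because finite fields have cohomological dimension $1$.

(2) Take the inverse limit over $j$ of the Poitou--Tate sequences of finite groups
$$H^2(\mathcal{O}_{k,S},T/n^j)\to\bigoplus_{v\in S}H^2(k_v,T/n^j)\to \Hom\bigl(H^0(k,W[n^j]),\BQ/\BZ\bigr)$$
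(\cite[I, Thm.~4.10]{Mi}). The resulting class is unramified outside $S$, hence locally trivial there.
\end{proof}

The last lemma explains the exponent $3$ in Theorem \ref{Thm1}. Let $\Lambda$ be the free abelian group on $e_1,e_2,e_3,f_1,f_2,f_3$, with the quadratic form $q(\sum a_ie_i+\sum b_if_i)=\sum a_ib_i$. Let $I$ be the augmentation ideal of the group ring $\BZ[\Lambda]$, and put $t_u:=[u]-1$ for $u\in\Lambda$.

\begin{lem}\label{lemcomb}
There are integers $m_\lambda$, indexed by finitely many $\lambda\in\Lambda$ with $q(\lambda)=1$, such that
$$\sum_\lambda m_\lambda[\lambda]\equiv 1+t_{e_1}t_{f_1}\pmod{I^3}.$$
In particular $\sum m_\lambda=1$.
\end{lem}

\begin{proof}
Let $R\subset\BZ[\Lambda]/I^3$ be the subgroup generated by the $[\lambda]$ with $q(\lambda)=1$. Let $u,u'$ be basis vectors, possibly equal, which do not form a pair $\{e_i,f_i\}$. Choose an index $j$ used by neither, and put $w=e_j+f_j$. The form $q$ takes the value $1$ at $w$, $w+u$, $w+u'$ and $w+u+u'$. Hence $t_ut_{u'}\equiv[w]t_ut_{u'}$ lies in $R$.

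Next, $[w]t_u\equiv t_u+t_ut_{e_j}+t_ut_{f_j}$ lies in $R$. So $t_u\in R$ for each basis vector $u$. Finally $1+t_{e_1}t_{f_1}=[e_1+f_1]-t_{e_1}-t_{f_1}\in R$.
\end{proof}

\section{Cohomology of a Heisenberg extension}

The field $k$ may now be any field of characteristic $0$.

Put $Y:=(A\times B)^3$ and $\Pi:=\pi_1(Y,0)=TY\rtimes\Gamma_k$. A point $y\in Y(K)$ defines a homomorphism $s_y:\Gamma_K\to\Pi$, given by a cocycle for $\delta y$. The six projections of $TY$ extend to $1$-cocycles $a_i:\Pi\to TA$ and $b_i:\Pi\to TB$. Define the $2$-cocycle
$$\gamma:=a_1\cup b_1+a_2\cup b_2+a_3\cup b_3\in Z^2(\Pi,T).$$
For $y=(P_i,Q_i)_{i=1,2,3}$, we then have
\begin{equation}\label{egamma}
\gamma(y):=s_y^*\gamma=\sum_{i=1}^3(P_i,Q_i)\in\Sigma(K).
\end{equation}

Let $\sigma\in H^2(k,T)$, and choose a cocycle representing it. Let
\begin{equation}\label{eext}
1\to T\to\tilde\Pi\to\Pi\to1
\end{equation}
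be the extension of profinite groups defined by $\gamma-\sigma$.

\begin{prop}\label{propHeis}
The inflation map $H^2(\Pi,\mi)\to H^2(\tilde\Pi,\mi)$ is surjective.
\end{prop}

\begin{proof}
We show that $E_\infty^{0,2}$ and $E_\infty^{1,1}$ vanish in the Hochschild--Serre spectral sequence of (\ref{eext}).

\medskip
\textbf{Step 1: the term $E_\infty^{0,2}$.}

Let $\tilde\Delta\subset\tilde\Pi$ be the inverse image of $TY$. The group $T$ is central in $\tilde\Delta$. If $e\in TA$ and $f\in TB$ lie in the same factor $A\times B$ of $Y$, the commutator of their lifts is $\pm e\otimes f$. So $T$ is the closure of the commutator subgroup of $\tilde\Delta$.

A class in $H^2(\tilde\Pi,\mi)$ gives a central extension of $\tilde\Delta$ by $\mi$. Commutators in this extension define a bimultiplicative pairing $T\times\tilde\Delta\to\mi$. This pairing kills commutators in the second variable, so it is trivial on $T\times T$. Since $H^2(T,\mi)$ is identified with the group of alternating pairings on $T$, the class restricts to $0$ on $T$.

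\medskip
\textbf{Step 2: the term $E_\infty^{1,1}$.}

We have $H^1(T,\mi)=W$. Up to sign, the differential $H^1(\Pi,W)\to H^3(\Pi,\mi)$ is the cup product with $\gamma-\sigma$ (\cite[Thm.~2.4.4]{NSW}). Let $a$ be in its kernel.

Let $\varphi\in\Hom(TY,W)$ be the restriction of $a$. Then $\varphi\cup\gamma=0$ in $H^3(TY,\mi)=\Hom(\bigwedge^3TY,\mi)$. Evaluate this form at $(u,e,f)$, where $e\in TA$ and $f\in TB$ lie in one factor $A\times B$, and $u$ lies in another. The result is $\varphi(u)(e\otimes f)=0$. Hence $\varphi=0$, and $a$ comes from $H^1(k,W)$.

Now use the spectral sequence of $TY\subset\Pi$. Its term $E_\infty^{1,2}$ is a subgroup of $H^1(k,H^2(TY,\mi))$. The class of $a\cup(\gamma-\sigma)$ there is the image of $a$ under
$$W\to H^2(TY,\mi)=\Hom(\textstyle\bigwedge^2TY,\mi),\qquad w\mapsto w_*\gamma .$$
Restriction to the summand $TA\otimes TB$ coming from the first factor is an equivariant retraction of this map. Therefore $a=0$.
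\end{proof}

\section{The homogeneous spaces}

We keep the notation of Section 3, and we take $k$ to be a number field.

Fix $n\geq1$ and put $\tilde\Pi_n:=\tilde\Pi/nT$.

\begin{prop}\label{propX}
There are an integer $r$, a homogeneous space $X$ of $Y\times\SL_r$ over $k$, and a morphism $f:X\to Y$ with the following properties.

(1) The geometric stabilizer is a central extension of $Y[n](\bk)$ by $T/n$.

(2) The homomorphism $\pi_1(X)\to\Pi$ is identified with $\tilde\Pi_n\to\Pi$, and $H^2(\tilde\Pi_n,\mi)\to\Br(X)$ is surjective.

(3) Let $K\supset k$ be a field and $y\in Y(K)$. Every lift of $s_y$ to $\tilde\Pi_n$ comes from a point of $X(K)$ above $y$. In particular, $y\in f(X(K))$ if and only if $\gamma(y)=\sigma$ in $H^2(K,T/n)$.
\end{prop}

\begin{proof}
Modulo $n$, the cocycle $\gamma-\sigma$ factors through $Y[n]\rtimes\Gamma_k$. It defines an extension $E$ of this group by $T/n$. The kernel $H$ of $E\to\Gamma_k$ is a central extension of $Y[n](\bk)$ by $T/n$.

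Choose an open normal subgroup $N\subset E$ which meets $H$ trivially and whose image lies in $\{0\}\times\Gamma_k$. This image is $\{0\}\times\Gamma_L$ for a finite Galois extension $L/k$ which splits $Y[n]$. The finite group $E_0:=E/N$ is an extension of $F:=Y[n]\rtimes\Gal(L/k)$ by $T/n$, and
$$\tilde\Pi_n=\Pi\times_FE_0.$$

Let $Y'\to Y$ be the connected Galois cover with group $F$ given by $Y_L\xrightarrow{n}Y_L\to Y$. Embed the abstract group $E_0$ in $\SL_r(k)$. Let $E_0$ act on the right on $Y'$ through $F$, and on $\SL_r$ by translations. Define
$$X:=(Y'\times_k\SL_r)/E_0,$$
and let $f$ be induced by $Y'\to Y$. The translation action of $Y$ on $Y'$ and the left action of $\SL_r$ commute with $E_0$. They descend to $X$, and $X_{\bk}=(Y\times\SL_r)_{\bk}/H$. This proves (1).

The cover $Y'\times\SL_r\to X$ is connected and Galois with group $E_0$. Its fundamental group is $\pi_1(Y')=\ker(\Pi\to F)$. Hence $\pi_1(X)=\Pi\times_FE_0$. With finite coefficients, $\SL_{r,\bk}$ has no cohomology in degrees $1$ and $2$, and multiplication by a suitable integer kills any class of positive degree on $Y_{\bk}$. So the universal pro-cover of $X$ has no cohomology in degrees $1$ and $2$. Thus $H^2(\tilde\Pi_n,\mi)=H^2(X,\mi)$, which gives (2).

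A lift of $s_y$ yields a homomorphism $\rho:\Gamma_K\to E_0$ and a point $y'\in Y'(\bar K)$ above $y$ such that $g(y')=y'\rho(g)$ for $g\in\Gamma_K$. Since $H^1(K,\SL_r)$ is trivial, there is $h\in\SL_r(\bar K)$ with $g(h)=h\rho(g)$ for all $g$. The image of $(y',h)$ in $X$ is a $K$-point which induces the given lift. A lift exists exactly when $s_y^*(\gamma-\sigma)$ vanishes modulo $n$. This proves (3).
\end{proof}

\begin{thm}\label{thmX}
Suppose that for each $v\in\Omega_k$ there are $P_v\in A(k_v)$ and $Q_v\in B(k_v)$ with $\sigma_v=(P_v,Q_v)$. Let $X$ be as in Proposition \ref{propX}, and let $X^c$ be a smooth compactification.

(1) There is an adelic zero-cycle of degree $1$ on $X^c$ which is orthogonal to $\Br(X^c)$.

(2) If $X^c$ has a zero-cycle of degree $1$, then $\sigma\in\Sigma(k)+nH^2(k,T)$.
\end{thm}

\begin{proof}
(1) Let $\iota_v:\Lambda\to Y(k_v)$ send $e_i$ to $P_v$ and $f_i$ to $Q_v$, placed in the $i$-th factor $A\times B$. If $q(\lambda)=1$, then (\ref{egamma}) gives $\gamma(\iota_v\lambda)=(P_v,Q_v)=\sigma_v$. Hence $s_{\iota_v\lambda}$ lifts to $\tilde\Pi$ itself, and not just to $\tilde\Pi_n$. Choose such a lift. Let $x_{v,\lambda}\in X(k_v)$ be a point attached to its image in $\tilde\Pi_n$ by Proposition \ref{propX} (3). With the integers of Lemma \ref{lemcomb}, put
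$$z_v:=\sum_\lambda m_\lambda\,x_{v,\lambda}.$$
This zero-cycle has degree $1$.

Let $b\in\Br(X^c)$. Lift $b|_X$ to $H^2(\tilde\Pi_n,\mi)$. By Proposition \ref{propHeis}, its inflation to $\tilde\Pi$ comes from a class $\beta\in H^2(\Pi,\mi)$. By our choice of points, $b(x_{v,\lambda})=\beta(\iota_v\lambda)$ for all $v$ and $\lambda$.

By Lemma \ref{lemquad}, the second difference of $\beta\circ\iota_v$ is biadditive. So the linear extension of $\beta\circ\iota_v$ to $\BZ[\Lambda]$ kills $I^3$. Let $w\in H^0(k,W)$ be the restriction of $\lambda_\beta$ to the summand $TA\otimes TB$ of the first factor. Lemma \ref{lemcomb} gives
$$b(z_v)=\beta(0)+w_*(P_v,Q_v)=\bigl(\beta(0)+w_*\sigma\bigr)_v\in\Br(k_v).$$
These are the localizations of one element of $\Br(k)$, so their invariants add up to $0$.

(2) Let $\sum n_ix_i$ be a zero-cycle of degree $1$ on $X$, and let $k_i$ be the residue field of $x_i$. By Proposition \ref{propX} (3), we have in $H^2(k,T/n)$
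$$\sigma=\sum_i n_i\Cor_{k_i/k}(\sigma|_{k_i})=\sum_i n_i\Cor_{k_i/k}\,\gamma(f(x_i)).$$
The right side comes from $\Sigma(k)$, and the kernel of $H^2(k,T)\to H^2(k,T/n)$ is $nH^2(k,T)$.
\end{proof}

If $A(k)=nA(k)$ and $\sigma$ is non-zero modulo $n$, then $X(k)$ is empty. The zero-cycle predicted by $(E_1)$ must then involve new points of $A$ over extensions of $k$.

\section{Gerbes over an arbitrary variety}

From here to the end of this section, $k$ is a totally imaginary number field and $\ell$ is a prime. The letters $T,W,\gamma,\sigma$ receive new meanings, parallel to the previous ones.

Let $Z$ be a smooth projective geometrically integral $k$-variety with a point $o\in Z(k)$. Let $U=\Spec\mathcal{O}_{k,S}$, with $\ell$ invertible on $U$, be such that $Z$ has a smooth projective model $\pi:\CZ\to U$. Put
$$T:=\Hom(H^2(Z_{\bk},\BZ_\ell),\BZ_\ell),\qquad T':=\Hom(T,\BZ_\ell(1)),\qquad W:=\Hom(T,\mi).$$
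Thus $T'\otimes\BQ=H^2(Z_{\bk},\BQ_\ell(1))$ and $W=T'\otimes\BQ/\BZ$. We fix two classes:
\begin{itemize}
\item a class $\gamma\in H^2(\CZ,T)$ with $o^*\gamma=0$, whose image $\bar\gamma$ in $H^2(Z_{\bk},T)/\mathrm{tors}=\mathrm{End}(T)$ is multiplication by an integer $c\neq0$;
\item a class $\sigma\in H^2(U,T)$ which vanishes in $H^2(k_v,T)$ for all $v\in S$.
\end{itemize}

For a zero-cycle $z$ on $Z$ with closure $\bar z$ in $\CZ$, put
$$\gamma(z):=\pi_*(\gamma\cup\mathrm{cl}(\bar z))\in H^2(U,T).$$
For a closed point $y$ with residue field $L$, this is the trace of $y^*\gamma\in H^2(U_L,T)$, where $U_L$ is the normalization of $U$ in $L$.

Let $n$ be a power of $\ell$ and $M:=T/n$, so that $M^D=W[n]$. Let $\CG\to\CZ$ be the $M$-gerbe with class $\gamma-\sigma$, and let $G\to Z$ be its generic fibre. In the Leray spectral sequence with coefficients $\mi$, the higher direct images are $R^1=M^D$ and $R^2=\Hom(\bigwedge^2M,\mi)$. Up to sign, the differential on $H^1(Z,M^D)$ is the cup product with $\gamma-\sigma$.

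\begin{lem}\label{lembound}
The cokernel of $H^2(Z,\mi)\to H^2(G,\mi)$ is killed by an integer $e\geq1$ which does not depend on $n$.
\end{lem}

\begin{proof}
It suffices to bound the exponents of $E_\infty^{0,2}$ and $E_\infty^{1,1}$.

Let $b\in H^2(G,\mi)$. Its restriction to a geometric fibre $BM$ is an alternating form, which we view as a map $\omega:M\to M^D$. Pull $b$ back along the action $BM\times G_{\bk}\to G_{\bk}$. The K\"unneth component of bidegree $(1,1)$ is a class in $H^1(G_{\bk},M^D)$ whose restriction to the fibre is $\pm\omega$. The transgression of $\omega$ therefore vanishes: $\omega_*\gamma=0$ in $H^2(Z_{\bk},M^D)$. This group contains $H^2(Z_{\bk},\BZ_\ell)\otimes M^D$, so $c\,\omega=0$. Thus $c$ kills $E_\infty^{0,2}$.

Let $a\in H^1(Z,M^D)$ satisfy $a\cup(\gamma-\sigma)=0$ in $H^3(Z,\mi)$. The restriction of $a$ to $Z_{\bk}$ lies in $\Hom_{\Gamma_k}(\pi_1(Z_{\bk})^{ab},W)$. This group is finite, since $\pi_1(Z_{\bk})^{ab}\otimes T(-1)$ has weight $-1$. After multiplying $a$ by its order, we may assume $a\in H^1(k,M^D)$.

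As in Step 2 of Proposition \ref{propHeis}, the class $a$ is then killed by
$$H^1(k,W[n])\to H^1(k,W)\to H^1\bigl(k,H^2(Z_{\bk},\mu_{\ell^\infty})\bigr),$$
where the second arrow is induced by $w\mapsto w_*\bar\gamma$. That map of Galois modules has finite kernel and cokernel, so the kernel of the second arrow has finite exponent. The kernel of the first arrow is $H^0(k,W)/n$. It is killed by the order of the quotient of $H^0(k,W)$ by its maximal divisible subgroup.
\end{proof}

\begin{prop}\label{propGS}
There are a smooth projective geometrically integral threefold $X$ over $k$, a morphism $g:X\to G$, and points $x_v\in X(k_v)$ for all $v\in\Omega_k$, such that:

(1) the map $H^2(G,\mi)\to\Br(X)$ is surjective;

(2) each $x_v$ lies above $o$, and $g(x_v)$ extends to an object of $\CG(\mathcal{O}_v)$ for each closed point $v$ of $U$.
\end{prop}

\begin{proof}
\textbf{Step 1: an open variety with small boundary.}

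We may assume $M\neq0$. Over a finite extension of $k$, the gerbe $G$ is a fibre product of $\mu_n$-gerbes. Each of these carries a non-zero vector bundle of weight $1$, by Gabber's theorem \cite{dJ}. Taking the direct sum and pushing forward, we obtain a vector bundle $\mathcal{E}$ on $G$ on which $M$ acts faithfully.

Let $P\to G$ be the projective bundle of $(\mathcal{O}\oplus\mathcal{E})^{\oplus4}$, and let $X^\circ\subset P$ be the open locus with trivial stabilizers. Each non-zero element of $M$ has at least two eigenspaces, and each has dimension at least $4$. So the complement of $X^\circ$ has codimension at least $4$ in every fibre. The coarse space $\bar X$ of $P$ is the relative Proj of the algebra of invariants over $Z$, hence is projective. It contains $X^\circ$ as a smooth, geometrically integral open subvariety.

By purity and the projective bundle formula, $H^2(X^\circ,\mi)$ is generated by $H^2(G,\mi)$ and by Kummer classes of the tautological line bundle.

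\medskip
\textbf{Step 2: local points.}

Call a point of $X^\circ(k_v)$ \emph{good} if it satisfies the condition in (2). Good points exist for every $v$. Indeed, the gerbe $o^*\CG$ has class $-\sigma$. It is neutral over $k_v$ for $v\in S$, and over $\mathcal{O}_v$ for $v\in U$. The fibre of $P$ over any object is a projective space, which has rational points in $X^\circ$. Moreover the good points form an open subset of $X^\circ_o(k_v)$, where $X^\circ_o$ is the fibre over $o$.

A general complete intersection curve $C_1$ in the fibre of $\bar X$ over $o$ is smooth, geometrically integral and contained in $X^\circ_o$. By spreading out and the Weil bounds, $C_1$ has a good point at all but finitely many places. By weak approximation on the coefficients and the implicit function theorem, we can choose a second general complete intersection curve $C_2$, disjoint from $C_1$, with good points at the remaining places.

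\medskip
\textbf{Step 3: the threefold.}

Let $X\subset\bar X$ be a general three-dimensional complete intersection of hypersurfaces of large degree containing $C_1\sqcup C_2$. It avoids the boundary, which has codimension at least $4$. It is smooth by \cite{AK}. It satisfies (2) by Step 2.

For a general complete intersection of the same multidegree, the Lefschetz theorem for quasi-projective varieties \cite[II, \S 1.2]{GM} shows that restriction from $X^\circ_{\bk}$ is an isomorphism on cohomology with finite coefficients in degrees at most $2$. The smooth complete intersections which avoid the boundary form a smooth proper family over a connected base, so the same holds for $X$. Thus $X$ is geometrically connected, and $H^2(X^\circ,\mi)=H^2(X,\mi)$ by the Hochschild--Serre spectral sequence. Kummer classes of line bundles vanish in $\Br(X)$, so (1) follows from Step 1.
\end{proof}

Write $\langle\ ,\ \rangle$ for the Artin--Verdier pairing $H^1_c(U,T')\times H^2(U,T)\to\BZ_\ell$ (\cite[II, \S 3]{Mi}).

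\begin{prop}\label{propval}
Let $\eta_c\in H^1_c(U,T')$, and assume that its image $\eta\in H^1(U,T')$ is torsion in $H^1(k_v,T')$ for every $v$. If the threefold $X$ of Proposition \ref{propGS} satisfies $(E)$, there is a zero-cycle $z'$ on $Z$ such that
$$\langle\eta_c,\gamma(z')\rangle\equiv e\,\langle\eta_c,\sigma\rangle\pmod n .$$
\end{prop}

\begin{proof}
Let $f:X\to Z$ be the projection. Choose a dense open subset $U'\subsetneq U$ over which $g$ extends to a morphism from a proper model of $X$ to $\CG$. Let $a\in H^1(U,W[n])$ be the class of $\eta/n$.

Let $v\in U\setminus U'$. Since $\eta$ is torsion at $v$, the class $a$ vanishes in $H^1(\mathcal{O}_v,W)$. As $\gamma-\sigma$ has coefficients in $T$, it follows that $a\cup(\gamma-\sigma)=0$ in $H^3(\CZ_{\mathcal{O}_v},\mu_{\ell^\infty})$. So there is a class $b_v\in H^2(\CG_{\mathcal{O}_v},\mu_{\ell^\infty})$ which is trivial on geometric fibres and has component $a$ in $E_\infty^{1,1}$.

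We compute its values. Let $K/k_v$ be finite and $x\in X(K)$. The point $f(x)$ extends to $\CZ(\mathcal{O}_K)$. It lifts to an object $\xi_0\in\CG(\mathcal{O}_K)$, since $H^2(\mathcal{O}_K,M)=0$. The object $g(x)$ is the twist of $\xi_0$ by a class $m(x)\in H^1(K,M)$. As $\Br(\mathcal{O}_K)=0$, we obtain
\begin{equation}\label{elocal}
b_v(x)=\pm\, a\cup m(x)\in\Br(K),
\end{equation}
with a universal sign. Hence evaluation of $b_v$ factors through $\CH_0(X_{k_v})/n$, and $b_v(x_v)=0$.

Now let $x$ be a closed point of $X$ with residue field $L$. The pull-back of $\CG$ to $U_L$ has an object over $U'_L$, namely $g(x)$. Its class in $H^2(U_L,M)$ is therefore, up to a universal sign, the sum of the boundaries of the classes $m(x)\in H^1(L_w,M)$, for $w$ above $U\setminus U'$. On such boundaries the Artin--Verdier pairing is the local Tate pairing. Taking traces and using (\ref{elocal}), we find for every zero-cycle $z$ on $X$ that
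\begin{equation}\label{eglobal}
\tfrac1n\bigl\langle\eta_c,\ \gamma(f_*z)-\deg(z)\,\sigma\bigr\rangle=\pm\sum_{v\in U\setminus U'}\inv_v\,b_v(z)\quad\text{in }\BQ_\ell/\BZ_\ell .
\end{equation}

By Lemma \ref{lembound} and Proposition \ref{propGS} (1), we have $e\,\Br(X)\subset f^*\Br(Z)$. All the $x_v$ lie above the rational point $o$. So the adelic zero-cycle $(e\,x_v)$ is orthogonal to $\Br(X)$. By $(E)$, there is a zero-cycle $z$ with $z-e\,x_v\in n\CH_0(X_{k_v})$ for all $v\in U\setminus U'$. Then $\deg z\equiv e\pmod n$, and the right side of (\ref{eglobal}) vanishes. Take $z'=f_*z$.
\end{proof}

\section{Proofs}

The field $k$ is again an arbitrary number field.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Use the notation $\epsilon$ and $S$ of Lemma \ref{lemPT}. Since $1-\epsilon\in n\hat\BZ$, part (1) of that lemma lets us replace $\sigma$ by $\epsilon\sigma$. Then $\sigma_v=0$ for $v\notin S$.

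For $v\in S$, write $\sigma_v=\Cor_{E_v/k_v}\tau_v$, where $E_v$ is a finite \'etale $k_v$-algebra and $\tau_v=\epsilon\tau_v$ is a single symbol on each factor of $E_v$. Adding factors $k_v$ with the symbol $0$, we may assume that all the $E_v$ have the same degree $d$.

Choose a place $u\notin S$. By weak approximation and Krasner's lemma, there is a field $k'$ of degree $d$ over $k$, totally ramified at $u$, with $k'\otimes k_v\cong E_v$ for $v\in S$. The module $\epsilon W$ is unramified at $u$. So $k'$ is linearly disjoint from its splitting field, and $H^0(k',\epsilon W)=H^0(k,\epsilon W)$.

For $w$ in this group, the invariants of the classes $w_*\tau_{v'}$, taken over the places $v'$ of $k'$ above $S$, add up to $\sum_v\inv_v\,w_*\sigma_v=0$. Lemma \ref{lemPT} (2), applied over $k'$, gives a class $\tau\in H^2(k',T)$ with these local components above $S$ and with trivial components elsewhere.

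The class $\tau$ is a single symbol at every place of $k'$. The class $\sigma-\Cor_{k'/k}\tau$ is the zero symbol at every place of $k$. Theorem \ref{thmX} and the assumption $(E_1)$ apply to both, and give
$$\tau\in\Sigma(k')+nH^2(k',T),\qquad \sigma-\Cor_{k'/k}\tau\in\Sigma(k)+nH^2(k,T).$$
Since $\Cor_{k'/k}\Sigma(k')\subset\Sigma(k)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
By Lemma \ref{lemPT}, the family $(\epsilon\sigma_v)$ lies in $\prod_v\Sigma(k_v)$ and is the localization of a class in $H^2(k,T)$. Apply Theorem \ref{Thm1} to this class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Use the notation $T,T'$ of Section 5. Suppose that $\eta\in H^1(k,T'\otimes\BQ)$ is non-zero and everywhere locally trivial. Replacing $Z$ by $Z\times\mathbb{P}^2$, we may assume $\dim Z\geq2$. Restriction to a finite extension is injective on cohomology with coefficients in a $\BQ_\ell$-vector space. So we may enlarge $k$, and assume that it is totally imaginary and that $Z$ has a rational point $o$.

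After scaling, $\eta$ comes from $H^1(k,T')$ and is torsion at every place. At a good place not dividing $\ell$, its restriction to inertia is a torsion homomorphism to $T'$, hence is zero. So $\eta\in H^1(U,T')$ for every $U$ as in Section 5.

\medskip
\textbf{Step 1: the class $\gamma$.}

The Leray spectral sequence of $\CZ\to U$ degenerates after tensoring with $\BQ$ (\cite{De}). So there is a class $\gamma_0\in H^2(\CZ,T)$ whose image in $\mathrm{End}(T)$ is a non-zero integer.

Murre \cite{Mu} constructed an Albanese projector for $Z$, which we may assume to be defined over $k$. Subtract from the diagonal this projector and the projector onto the point $o$, and clear denominators. The resulting self-correspondence $p$ acts on $H^2(Z_{\bk},\BQ_\ell)$ by a non-zero integer. After multiplying it by a further integer, it maps $\CH_0(Z)$ into the Albanese kernel. That kernel is torsion, since it vanishes over $\bk$.

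Spread $p$ out and put $\gamma:=p^*\gamma_0$. For a zero-cycle $z$, a non-zero multiple of $p_*z$ is rationally equivalent to $0$. Spreading out this equivalence shows:
\begin{equation}\label{etors}
\gamma(z)\ \text{is torsion in}\ H^2(U_z,T)\ \text{for some dense open}\ U_z\subset U.
\end{equation}
In particular, after shrinking $U$ and scaling $\gamma$, we have $o^*\gamma=0$. We now fix $U$ and $\gamma$.

\medskip
\textbf{Step 2: the class $\sigma$.}

Since $\eta$ is torsion at the places of $S$, a multiple of it lifts to a class $\eta_c\in H^1_c(U,T')$. The pairing $\langle\ ,\ \rangle$ is perfect after tensoring with $\BQ$. Rationally, the kernel of $H^1_c(U,T')\to H^1(U,T')$ is the annihilator of the kernel of $H^2(U,T)\to\bigoplus_{v\in S}H^2(k_v,T)$. As $\eta$ is not torsion, there is a class $\sigma\in H^2(U,T)$, trivial at all $v\in S$, with
$$\langle\eta_c,\sigma\rangle\neq0.$$

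\medskip
\textbf{Step 3: the contradiction.}

Let $z$ be a zero-cycle on $Z$. The class $\eta$ is torsion at the finitely many points of $U\setminus U_z$, so a non-zero multiple of $\eta_c$ comes from $H^1_c(U_z,T')$. By (\ref{etors}), the element $\langle\eta_c,\gamma(z)\rangle$ of $\BZ_\ell$ is torsion, hence zero.

Proposition \ref{propval} now gives $e\,\langle\eta_c,\sigma\rangle\equiv0\pmod n$ for every power $n$ of $\ell$. Since $e$ does not depend on $n$, this contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
Such extensions are classified by $H^1(k,\Hom(V_\ell A,V_\ell B))$. The representation $\Hom(V_\ell A,V_\ell B)$ is a direct summand of $H^2((A\times B^t)_{\bk},\BQ_\ell(1))$. Apply Theorem \ref{Thm2}.
\end{proof}

\end{document}
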